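# A short proof that the stochastic six-vertex model converges to the KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corwin, Ghosal, Shen and Tsai proved that the weakly asymmetric stochastic six-vertex model converges to the KPZ equation, from near-stationary and from step initial data. Their central step, identifying the limiting noise, uses two Markov dualities, a Bethe ansatz formula and a steepest descent analysis. We replace these by an identity at a single vertex, obtained by applying the model's linear difference operator to the square of the Hopf–Cole transform. This gives a short, complete proof of their theorem.

## 1. Introduction

### 1.1 The model

Let $0<b_2<b_1<1$. In the stochastic six-vertex model [GS], lines travel up and to the right on the square lattice, at most one per edge. Vertices are written $v=(t,x)\in\mathbb Z_{\ge0}\times\mathbb Z$, where $t$ is the row. Let $\eta(v)\in\{0,1\}$ indicate whether a line enters $v$ from below, and $K(v)\in\{0,1\}$ whether one enters from the left.

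Each vertex carries Bernoulli variables $\beta_1(v),\beta_2(v)$ with means $b_1,b_2$. These *coins* are independent of each other and of the initial data. The rules are:

- If two lines enter, one leaves upward and one to the right.
- A lone line from below goes straight if $\beta_1=1$, and turns otherwise.
- A lone line from the left goes straight if $\beta_2=1$, and turns otherwise.

At a vertex with $\beta_1=\beta_2=0$, a line leaves to the right exactly when $\eta=1$, whatever $K$ is. Almost surely such vertices occur arbitrarily far to the left in every row. So the rules determine row $t$ uniquely from $\eta(t,\cdot)$. Moreover, $K(t,x)$ depends only on $\eta(t,\cdot)$ and the coins at $(t,y)$ with $y<x$. This is the bi-infinite model of [CGST, §2.1].

The height function $N$ is determined by its initial values $N(0,\cdot)$ and
$$N(t,x+1)-N(t,x)=\eta(t,x),\qquad N(t,x)-N(t+1,x)=K(t,x).$$
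We extend $N$ to real arguments by linear interpolation, first in $x$ and then in $t$.

### 1.2 The theorem

Fix $b,\rho\in(0,1)$. For small $\varepsilon>0$ put $\tau=e^{-\sqrt\varepsilon}$, $b_1=b$, $b_2=\tau b$, and
$$\lambda=\frac{1-b_2\tau^{-\rho}}{b_1+(1-b_1-b_2)\tau^{-\rho}},\qquad 
\mu=\frac{\tau^{-\rho}(1-b_1)(1-b_2)}{\big(b_1+(1-b_1-b_2)\tau^{-\rho}\big)(1-b_2\tau^{-\rho})}.$$
The *macroscopic coordinates* of $(t,x)$ are $(T,X)=(\varepsilon^2t,\varepsilon(x-\mu t))$. Define
$$H_\varepsilon(T,X)=\sqrt\varepsilon\,\big(N(t,x)-\rho x\big)-t\log\lambda .$$

Let $\nu=2b/(1-b)$ and $D=\nu\rho(1-\rho)$. The Hopf–Cole solution of the KPZ equation
$$\partial_T\mathcal H=\tfrac\nu2\partial_X^2\mathcal H-\tfrac\nu2(\partial_X\mathcal H)^2+\sqrt D\,\dot W$$
is, in law, $\mathcal H=-\log\mathcal Z$, where $\mathcal Z$ solves the stochastic heat equation
$$\mathcal Z(T,X)=P_T*\mathcal Z_0(X)+\sqrt D\int_0^T\!\!\int_{\mathbb R} P_{T-S}(X-Y)\,\mathcal Z(S,Y)\,W(dS\,dY).\tag{SHE}$$
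Here $W$ is space-time white noise and $P_T$ is the centred Gaussian density of variance $\nu T$. Initial data $\mathcal H^{\rm ic}$ means $\mathcal Z_0=e^{-\mathcal H^{\rm ic}}$. Narrow wedge initial data means $\mathcal Z_0=\delta_0$.

Function spaces carry the topology of locally uniform convergence, and $\|\cdot\|_n$ is the $L^n(\mathbb P)$ norm.

**Theorem 1** ([CGST, Theorem 1.1]).

**(a)** *Suppose that $H_\varepsilon(0,\cdot)\Rightarrow\mathcal H^{\rm ic}$ in $C(\mathbb R)$. Suppose that for every $n$ there are $C,u$ such that, for small $\varepsilon$ and all $X,X'\in\varepsilon\mathbb Z$,*
$$\|e^{-H_\varepsilon(0,X)}\|_n\le Ce^{u|X|},\qquad 
\|e^{-H_\varepsilon(0,X)}-e^{-H_\varepsilon(0,X')}\|_n\le C|X-X'|^{1/4}e^{u(|X|+|X'|)}.\tag{1}$$
*Then $H_\varepsilon$ converges in law in $C([0,\infty),C(\mathbb R))$ to the Hopf–Cole solution with initial data $\mathcal H^{\rm ic}$.*

**(b)** *Suppose that $N(0,x)=\max(x,0)$. Then $H_\varepsilon-\log\frac{\rho(1-\rho)}{\sqrt\varepsilon}$ converges in law in $C((0,\infty),C(\mathbb R))$ to the narrow wedge Hopf–Cole solution.*

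Near-stationarity in [CGST] asks for (1) with every Hölder exponent in $(0,\frac12)$. We use only the exponent $\frac14$. The stochastic Burgers limit of the stochastic Gibbs states is deduced in [CGST, §5.3] from part (a), by taking Bernoulli initial data and summing by parts.

### 1.3 Previous work and what is new

The general scheme is that of Bertini and Giacomin [BeGi] for the exclusion process. Gärtner's exponential transform [G] of the height solves a discrete stochastic heat equation. One proves tightness and identifies the limit by a martingale problem. The difficulty is that the variance of the discrete noise depends on the local configuration, and must be replaced by a constant times the square of the solution.

Corwin and Tsai [CT] treated higher-spin models in a regime where a Taylor expansion gives this replacement. For the six-vertex model, [CGST] observe that the existing replacement arguments do not appear to apply. They use instead two two-particle dualities and a Bethe ansatz formula for the two-particle transition probability. They estimate that double contour integral by steepest descent (their §6) and deduce decorrelation in time (their §7). Lin [L] extended the result to higher spin by the same method.

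I know of no other proof of Theorem 1. The moment method of Parekh [P] gives short proofs of other KPZ limits, but it requires dynamics that are linear in the initial data and gives a weaker topology.

**The proof is what is new here.** Lemma 3 writes the variance of the noise at a vertex as the desired constant times $Z^2$, plus linear difference operators applied to $Z^2$, plus a pointwise negligible error. The difference terms vanish after summation by parts. This replaces §§3, 6 and 7 of [CGST]. No two-particle estimate, invariant measure or local equilibrium argument is needed.

Two smaller simplifications shorten the rest. Revealing the randomness one vertex at a time lets Burkholder's inequality replace the correlation expansion of [CGST, Lemmas 5.2–5.3]. A single induction gives the moment bounds for both types of initial data.

Lemma 2 is the four-point relation of Borodin and Gorin [BoGo]. They, and Shen and Tsai [ST], used it to obtain Gaussian fluctuations in the different regime $b_1,b_2\to1$. The treatment of the noise variance in [BoGo] is the closest precursor of our argument that I know. Restarting at a small positive time in part (b) follows [ACQ].

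### 1.4 Standard facts used

Everything about the lattice model is proved below. We use textbook probability and two standard facts about (SHE). Call a random continuous function $\mathcal Z_0\ge0$ *admissible* if for every $n$ there are $C,u$ with $\|\mathcal Z_0(X)\|_n\le Ce^{u|X|}$. Initial data are always independent of $W$.

**(F1) Solution theory** [W, BC, CD, M, CK]. For admissible $\mathcal Z_0$, or for $\mathcal Z_0=\delta_0$, the Picard iterates of (SHE) converge pointwise in $L^2$ to the solution. It has a continuous version, on $T>0$ in the second case. If $\mathcal Z_0$ is strictly positive or equals $\delta_0$, the solution is almost surely strictly positive everywhere on $T>0$. The solution $\mathcal Z^*$ from $\delta_0$ satisfies $\|\mathcal Z^*(T,X)\|_n\le C_nP_T(X)$ on bounded time intervals. For $S>0$, the process $\mathcal Z^*(S+\cdot,\cdot)$ is the solution started from $\mathcal Z^*(S,\cdot)$.

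**(F2) Martingale problem** [BeGi, Proposition 4.11]. Let $\mathcal Z$ be a continuous random field on $[0,\infty)\times\mathbb R$ with $\mathcal Z(0,\cdot)$ admissible. Suppose that on each bounded time interval $\|\mathcal Z(T,X)\|_2\le Ce^{u|X|}$ for some $C,u$. Suppose that for every $\phi\in C_c^\infty(\mathbb R)$ both
$$\mathcal M_T=\int\big(\mathcal Z(T,\cdot)-\mathcal Z(0,\cdot)\big)\phi-\frac\nu2\int_0^T\!\!\int\mathcal Z\phi''
\qquad\text{and}\qquad \mathcal M_T^2-D\int_0^T\!\!\int\mathcal Z^2\phi^2$$
are martingales. Then $\mathcal Z$ has the law of the solution of (SHE) started from $\mathcal Z(0,\cdot)$.

**Conventions.** Throughout, $\varepsilon$ is small. The constants in $C$ and $O(\cdot)$ are deterministic and independent of $\varepsilon$.

## 2. Two identities at a vertex

For real $t\ge0$ and $x$, set
$$Z(t,x)=\mathcal Z_\varepsilon(T,X)=z_\varepsilon\,\lambda^t\tau^{N(t,x)-\rho x}=z_\varepsilon\, e^{-H_\varepsilon(T,X)},$$
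where $z_\varepsilon=1$ in case (a) and $z_\varepsilon=\rho(1-\rho)/\sqrt\varepsilon$ in case (b). By the positivity in (F1) and the continuous mapping theorem, it suffices to show that $\mathcal Z_\varepsilon$ converges in law to the appropriate solution of (SHE).

Put $a=\lambda b_1$, $c=b_2\tau^{-\rho}$ and $d=\lambda\tau^{-\rho}(1-b_1-b_2)$. The definition of $\lambda$ says that $a+c+d=1$. Hence $(1-a)(1-c)=ac+d=\lambda\tau^{-\rho}(1-b_1)(1-b_2)$, and the definition of $\mu$ says that
$$\mu=\frac{1-a}{1-c}.\tag{2}$$
Taylor expansion gives $\lambda=1-\rho\sqrt\varepsilon+O(\varepsilon)$. Therefore $a,c=b+O(\sqrt\varepsilon)$ and $\mu=1+O(\sqrt\varepsilon)$. Since $N$ is 1-Lipschitz in each variable,
$$|\log Z(t,x)-\log Z(t',x')|\le C\sqrt\varepsilon\,\big(|t-t'|+|x-x'|\big).\tag{3}$$

For a lattice function $f$ write $f_{ij}(t,x)=f(t+i,x+j)$, and define
$$\mathcal Lf=f_{11}-af_{01}-cf_{10}-df .$$

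Order the vertices row by row, and from left to right within each row. Let $\mathcal F_v$ be generated by the initial data and the coins strictly before $v$, and write $\mathbb E_v=\mathbb E[\,\cdot\mid\mathcal F_v]$. The values at $v$ of $\eta,K,Z,Z_{01},Z_{10}$ are $\mathcal F_v$-measurable. The value of $Z_{11}$ depends in addition only on the coins at $v$. In the next two lemmas all functions are evaluated at $v$.

**Lemma 2** (four-point relation). *The variables $\xi=\mathcal LZ$ are martingale differences: $\mathbb E_v\xi=0$. Moreover $|\xi|\le C\sqrt\varepsilon Z$, and*
$$\sigma^2:=\mathbb E_v\xi^2=\varepsilon Z^2\big(b(1-b)(\eta-K)^2+O(\sqrt\varepsilon)\big).\tag{4}$$

*Proof.* By the rules, $N_{11}-N$ equals $0$ if $\eta=K$. It equals $\beta_1$ if $(\eta,K)=(1,0)$, and $-\beta_2$ if $(\eta,K)=(0,1)$. In all four cases
$$\mathbb E_v\tau^{N_{11}-N}=1+b_1(\tau^\eta-1)+b_2(\tau^{-K}-1),$$
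where the case $(1,1)$ uses $b_2=\tau b_1$. Multiply by $\lambda\tau^{-\rho}Z$ and use
$$Z_{01}=\tau^{\eta-\rho}Z,\qquad Z_{10}=\lambda\tau^{-K}Z.\tag{5}$$
This gives $\mathbb E_vZ_{11}=aZ_{01}+cZ_{10}+dZ$, so $\xi=Z_{11}-\mathbb E_vZ_{11}$.

If $\eta=K$, then $\xi=0$. Otherwise, given $\mathcal F_v$, the variable $Z_{11}$ takes two values. They differ by $(\sqrt\varepsilon+O(\varepsilon))Z$, and one of them has probability $b+O(\sqrt\varepsilon)$. ∎

The next lemma is the main step.

**Lemma 3** (variance identity). *With $\gamma=\frac12b(1-b)(1-2\rho)$,*
$$\sigma^2=(1-b)^2D\,\varepsilon Z^2+(1-b)\,\mathbb E_v\mathcal L(Z^2)+\gamma\sqrt\varepsilon\,\big(Z_{10}^2-Z_{01}^2\big)+O(\varepsilon^{3/2})Z^2.\tag{6}$$

*Proof.* Let $\bar\eta=\eta-\rho$ and $\bar K=K-\rho$. Since $\eta,K\in\{0,1\}$,
$$(\eta-K)^2=2\rho(1-\rho)+(1-2\rho)(\bar\eta+\bar K)-2\bar\eta\bar K.\tag{7}$$
By (5),
$$A:=Z_{01}-Z=\big(-\sqrt\varepsilon\,\bar\eta+O(\varepsilon)\big)Z,\qquad B:=Z_{10}-Z=\big(\sqrt\varepsilon\,\bar K+O(\varepsilon)\big)Z.$$
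So the linear term in (7) is given by a gradient of $Z^2$:
$$Z_{10}^2-Z_{01}^2=\big(2\sqrt\varepsilon\,(\bar\eta+\bar K)+O(\varepsilon)\big)Z^2.\tag{8}$$

For the quadratic term, substitute $Z_{01}=Z+A$, $Z_{10}=Z+B$ and $Z_{11}=Z+aA+cB+\xi$ into $\mathcal L(Z^2)$. The terms in $Z^2$, $ZA$ and $ZB$ cancel. Using (4), we get
$$\begin{aligned}
\mathbb E_v\mathcal L(Z^2)&=\sigma^2+(aA+cB)^2-aA^2-cB^2\\
&=\varepsilon Z^2\big(b(1-b)(\bar\eta-\bar K)^2+b^2(\bar\eta-\bar K)^2-b\bar\eta^2-b\bar K^2+O(\sqrt\varepsilon)\big)\\
&=\varepsilon Z^2\big(-2b\,\bar\eta\bar K+O(\sqrt\varepsilon)\big).
\end{aligned}\tag{9}$$
Insert (7) into (4), and use (8), (9) and $2b(1-b)\rho(1-\rho)=(1-b)^2D$. ∎

## 3. Moments and tightness

Fix $n\ge2$ and a horizon $T_0$. All microscopic times in this section are at most $\varepsilon^{-2}T_0$.

### 3.1 Duhamel's formula

The equation $\mathcal LZ=\xi$ reads
$$Z(t+1,x)=cZ(t+1,x-1)+aZ(t,x)+dZ(t,x-1)+\xi(t,x-1).$$
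Iterating in $x$ gives $Z(t+1,\cdot)=p*Z(t,\cdot)+g*\xi(t,\cdot)$, where
$$g(k)=c^{k-1}\mathbf 1_{k\ge1},\qquad p(k)=a\mathbf 1_{k=0}+(1-a)(1-c)g(k).$$
The kernels decay at a fixed exponential rate. So by (3) the remainder in this iteration tends to zero, and the series here and in (10) converge absolutely.

Let $p_t=p^{*t}$ and $G_t=p_{t-1}*g$, and note that $0\le G_t\le Cp_t$. Iterating in $t$ gives $Z=J+I$, where
$$J(t,x)=p_t*Z(0,\cdot)(x),\qquad I(t,x)=\sum_{0\le s<t}\sum_yG_{t-s}(x-y)\,\xi(s,y).\tag{10}$$

The kernel $p$ is a probability distribution. Its mean is $\mu$ by (2), and its variance is $(1-a)(a+c)/(1-c)^2$, which tends to $\nu$. Let $R_t$ be the random walk with step law $p$, and write $\mathbf E$ for its expectation. For two points $(t,x)$ and $(t',x')$ with $t\le t'$, put
$$r=\sqrt{t'-t}+|x'-x-\mu(t'-t)|,\qquad\text{so that}\qquad\varepsilon r=|T'-T|^{1/2}+|X'-X|.$$
The steps have bounded variance, and $\mathbf Ee^{\theta(R_1-\mu)}\le e^{C\theta^2}$ for small $|\theta|$. Hence, for any fixed $u$,
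$$\mathbf E|R_{t'}-R_t-(x'-x)|\le Cr,\qquad \mathbf Ee^{u\varepsilon|R_t-\mu t|}\le C.\tag{11}$$

**Lemma 4.** *We have $p_t(x)\le C(t+1)^{-1/2}$. For $1\le t\le t'$,*
$$|p_{t'}(x')-p_t(x)|+|G_{t'}(x')-G_t(x)|\le Cr^{1/2}t^{-3/4}.$$

*Proof.* Let $\hat p(\theta)=\mathbf Ee^{i\theta R_1}$. Then
$$1-|\hat p(\theta)|^2=\sum_{j,k}p(j)p(k)\big(1-\cos((j-k)\theta)\big)\ge2p(0)p(1)(1-\cos\theta).$$
So $|\hat p(\theta)|\le e^{-\kappa\theta^2}$ on $[-\pi,\pi]$, with $\kappa>0$ independent of $\varepsilon$. Fourier inversion gives the first bound. By (11),
$$|\hat p(\theta)^{t'-t}e^{-i\theta(x'-x)}-1|\le\min(2,Cr|\theta|)\le C(r|\theta|)^{1/2}.$$
Since $|\hat g|\le C$, both differences are at most $C\int_{-\pi}^\pi e^{-\kappa(t-1)\theta^2}(r|\theta|)^{1/2}d\theta\le Cr^{1/2}t^{-3/4}$. ∎

### 3.2 Moments

Let $f$ be deterministic. By Lemma 2 and the inequalities of Burkholder and Minkowski,
$$\Big\|\sum_vf(v)\xi(v)\Big\|_n^2\le C\sum_vf(v)^2\|\xi(v)\|_n^2\le C\varepsilon\sum_vf(v)^2\|Z(v)\|_n^2.\tag{12}$$
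This holds for finite sums, and by Fatou's lemma for absolutely convergent ones.

To treat both cases together, define a weight $w$ and a profile $m_t=p_t*m_0$ as follows.

- In case (a), let $w(t)=1$ and $m_0(x)=e^{2u\varepsilon|x|}$, with $u$ from (1). By (11), $m_t(x)\le Ce^{2u|X|}$.
- In case (b), let $w(t)=\varepsilon^{-1}(t+1)^{-1/2}$ and $m_0=Z(0,\cdot)$. Thus $m_0(x)$ equals $z_\varepsilon e^{-\sqrt\varepsilon(1-\rho)x}$ for $x\ge0$ and $z_\varepsilon e^{-\sqrt\varepsilon\rho|x|}$ for $x<0$. Summing, $\varepsilon\sum_xm_0(x)\to1$. By Lemma 4, $m_t\le Cw(t)$.

In both cases
$$\|J(t,x)\|_n^2\le C_0\,w(t)m_t(x).\tag{13}$$
In case (a) this follows from (1) and the inequalities of Minkowski and Jensen. In case (b) it holds because $J=m_t\le Cw(t)$. Splitting the sum at $t/2$ also gives
$$\sum_{0\le s<t}(t-s)^{-\alpha}w(s)\le Ct^{1-\alpha}w(t),\qquad\alpha\in\{\tfrac12,\tfrac34\}.\tag{14}$$

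**Lemma 5.** *At all lattice points,*
$$\|Z(t,x)\|_n^2\le Cw(t)m_t(x),\qquad\|I(t,x)\|_n^2\le C\varepsilon\sqrt t\,w(t)m_t(x).$$
*In particular, $\|\mathcal Z_\varepsilon(T,X)\|_n$ is at most $Ce^{u|X|}$ in case (a) and at most $CT^{-1/2}$ in case (b).*

*Proof.* By Lemma 4, $G_t^2\le Ct^{-1/2}p_t$. So (12) gives
$$\|I(t,x)\|_n^2\le C\varepsilon\sum_{s<t}(t-s)^{-1/2}\,p_{t-s}*\|Z(s,\cdot)\|_n^2(x).\tag{15}$$
We show by induction on $t$ that, for a large constant $\Lambda$,
$$\|Z(t,x)\|_n^2\le Q(t,x):=4C_0\,e^{\Lambda\varepsilon^2t}w(t)m_t(x).$$
Suppose this holds at all times $s<t$, and insert it into (15). Use $p_{t-s}*m_s=m_t$, then $e^{-y}\le y^{-1/4}$, then (14):
$$\frac{\|I(t,x)\|_n^2}{Q(t,x)}\le\frac{C\varepsilon}{w(t)}\sum_{s<t}\frac{e^{-\Lambda\varepsilon^2(t-s)}}{(t-s)^{1/2}}\,w(s)\le C\Lambda^{-1/4}(\varepsilon^2t)^{1/4}.$$
Here $C$ does not depend on $\Lambda$ or $t$. Choose $\Lambda$ so that the right side is at most $\frac14$ whenever $\varepsilon^2t\le T_0$. Then (13) gives $\|Z\|_n^2\le2\|J\|_n^2+2\|I\|_n^2\le Q$, which closes the induction.

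The bound on $I$ now follows from (15) and (14). The last assertion extends to non-lattice points by (3). ∎

### 3.3 Tightness

Let $\mathcal O=[0,\infty)\times\mathbb R$ in case (a) and $\mathcal O=(0,\infty)\times\mathbb R$ in case (b).

**Lemma 6.** *For points whose macroscopic coordinates lie in a fixed compact subset of $\mathcal O$,*
$$\|Z(t',x')-Z(t,x)\|_n\le C(\varepsilon r)^{1/4}.$$
*At lattice points the same bound holds for $J$. Consequently $(\mathcal Z_\varepsilon)$ is tight in $C(\mathcal O)$ as $\varepsilon\to0$.*

*Proof.* On such a set $w(t)$, $m_t(x)$, $\|Z(t,x)\|_n$ and $\varepsilon r$ are bounded. First take lattice points with $t\le t'$.

*The term $J$.* In case (a), (1), (11) and Hölder's inequality give
$$\|J(t',x')-J(t,x)\|_n\le\mathbf E\,\|Z(0,x'-R_{t'})-Z(0,x-R_t)\|_n\le C(\varepsilon r)^{1/4}.$$
In case (b) we have $t\ge\varepsilon^{-2}/C$ and $\sum_y Z(0,y)\le C/\varepsilon$. So Lemma 4 bounds the difference by $C\varepsilon^{-1}r^{1/2}t^{-3/4}\le C(\varepsilon r)^{1/2}$.

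*The term $I$.* Put $q_s=s^{-3/4}p_s$ for $s\ge1$, and $q_s=G_s=0$ for $s\le0$. Then
$$\big(G_{t'-s}(x'-y)-G_{t-s}(x-y)\big)^2\le Cr^{1/2}\big(q_{t'-s}(x'-y)+q_{t-s}(x-y)\big).\tag{16}$$
To check this, there are two cases.

- If $t'-s>2r^2$, then $t-s\ge(t'-s)/2$. Bound one factor of the square by Lemma 4 and the other by $G\le Cp$.
- If $t'-s\le2r^2$, bound the two terms separately. For $1\le k\le2r^2$ we have $G_k^2\le Ck^{-1/2}p_k\le Cr^{1/2}q_k$.

Now (12), (16), Lemma 5 and (14) give
$$\|I(t',x')-I(t,x)\|_n^2\le C\varepsilon r^{1/2}\big((t')^{1/4}w(t')m_{t'}(x')+t^{1/4}w(t)m_t(x)\big)\le C(\varepsilon r)^{1/2}.$$

*Non-lattice points.* If $r\le1$, then (3) bounds the increment of $Z$ in $L^n$ by $C\sqrt\varepsilon\,r\le C(\varepsilon r)^{1/4}$. If $r>1$, round both points to the lattice. This increases $r$ by at most a constant and, by (3), costs $C\sqrt\varepsilon$.

Thus $\mathcal Z_\varepsilon$ is locally bounded and locally $\frac18$-Hölder in $L^n$, uniformly in $\varepsilon$. Kolmogorov's criterion with $n>16$ gives tightness. ∎

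## 4. The martingale problem

Let $\mathcal Z$ be a subsequential limit in law of $\mathcal Z_\varepsilon$. By Fatou's lemma it satisfies the bounds in the last sentence of Lemma 5.

**Proposition 7.** *Let $\phi\in C_c^\infty(\mathbb R)$ and $0\le S<T$, with $S>0$ in case (b). Put*
$$M=\int\big(\mathcal Z(T,\cdot)-\mathcal Z(S,\cdot)\big)\phi-\frac\nu2\int_S^T\!\!\int\mathcal Z\phi'',\qquad V=D\int_S^T\!\!\int\mathcal Z^2\phi^2.$$
*Then $M$ and $M^2-V$ have conditional mean zero given the path of $\mathcal Z$ up to time $S$.*

*Proof.* Let $t_0=\lceil\varepsilon^{-2}S\rceil$ and $t_1=\lceil\varepsilon^{-2}T\rceil$. For a lattice function $f$ write
$$\langle f,\phi\rangle_t=\varepsilon\sum_xf(t,x)\,\phi(\varepsilon(x-\mu t)),\qquad[f,\phi]=\sum_{t=t_0}^{t_1-1}\langle f,\phi\rangle_t.$$

**Step 1: summation by parts.** A change of index gives
$$\langle f_{ij},\phi\rangle_t=\big\langle f,\phi(\cdot+\varepsilon(i\mu-j))\big\rangle_{t+i}.$$
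Therefore
$$[\mathcal Lf,\phi]=\langle f,\phi^+\rangle_{t_1}-\langle f,\phi^+\rangle_{t_0}+[f,\phi^+-\phi^-],\tag{17}$$
where
$$\phi^+=\phi(\cdot+\varepsilon(\mu-1))-c\,\phi(\cdot+\varepsilon\mu),\qquad\phi^-=a\,\phi(\cdot-\varepsilon)+d\,\phi.$$
Expand $\phi^+-\phi^-$ by Taylor's formula. The coefficient of $\phi$ is $1-c-a-d=0$. The coefficient of $\varepsilon\phi'$ is $\mu-1-c\mu+a$, which is zero by (2). The coefficient of $\varepsilon^2\phi''$ is $\frac12((\mu-1)^2-c\mu^2-a)=-b+O(\sqrt\varepsilon)$. So, with errors supported in a fixed compact set,
$$\phi^+=(1-b)\phi+O(\sqrt\varepsilon),\qquad\phi^+-\phi^-=-(1-b)\tfrac\nu2\,\varepsilon^2\phi''+O(\varepsilon^{5/2}).\tag{18}$$

Formula (17) also holds with $f_{10}-f_{01}$ in place of $\mathcal Lf$, if $\phi^+$ and $\phi^-$ are replaced by $\phi(\cdot+\varepsilon\mu)$ and $\phi(\cdot-\varepsilon)$. These two functions differ by $O(\varepsilon)$.

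Apply both formulas to $f=Z^2$ and the test function $\phi^2$. There are $O(\varepsilon^{-2})$ rows, and $\mathbb EZ^2$ is bounded on the relevant region by Lemma 5. Hence
$$\big\|[\mathcal L(Z^2),\phi^2]\big\|_1\le C,\qquad\big\|[Z_{10}^2-Z_{01}^2,\phi^2]\big\|_1\le C\varepsilon^{-1},\qquad\big\|[Z^2,\phi^2]\big\|_1\le C\varepsilon^{-2}.\tag{19}$$

**Step 2: the discrete martingale.** Define
$$M_\varepsilon=\frac{[\mathcal LZ,\phi]}{1-b}=\frac{[\xi,\phi]}{1-b},\qquad V_\varepsilon=D\varepsilon^2[Z^2,\phi^2].$$
Let $\Phi$ be a bounded continuous functional of the path up to time $S$. Then $\Phi_\varepsilon=\Phi(\mathcal Z_\varepsilon)$ is $\mathcal F_v$-measurable for every $v$ in a row $t\ge t_0$. Since the $\xi(v)$ are martingale differences,
$$\mathbb E(\Phi_\varepsilon M_\varepsilon)=0,\qquad\mathbb E(\Phi_\varepsilon M_\varepsilon^2)=\frac{\varepsilon}{(1-b)^2}\,\mathbb E\big(\Phi_\varepsilon\,[\sigma^2,\phi^2]\big).$$
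Substitute (6) for $\sigma^2$. The conditional expectation $\mathbb E_v$ disappears by the tower property. The first term of (6) contributes $\mathbb E(\Phi_\varepsilon V_\varepsilon)$. By (19), the other three contribute $O(\varepsilon)$, $O(\sqrt\varepsilon)$ and $O(\sqrt\varepsilon)$. Thus
$$\mathbb E\big(\Phi_\varepsilon(M_\varepsilon^2-V_\varepsilon)\big)=O(\sqrt\varepsilon).$$

**Step 3: the limit.** By (17) and (18), $M_\varepsilon$ is a combination of Riemann sums of $\mathcal Z_\varepsilon$. Likewise $V_\varepsilon$ is a Riemann sum of $\mathcal Z_\varepsilon^2$. These converge to $M$ and $V$ whenever the paths converge locally uniformly. So $(\mathcal Z_\varepsilon,M_\varepsilon,V_\varepsilon)\Rightarrow(\mathcal Z,M,V)$ along the subsequence.

The same formulas and Lemma 5 bound $M_\varepsilon$ in $L^4$ and $V_\varepsilon$ in $L^2$. By uniform integrability,
$$\mathbb E\big(\Phi(\mathcal Z)M\big)=\mathbb E\big(\Phi(\mathcal Z)(M^2-V)\big)=0.\qquad∎$$

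## 5. Proof of Theorem 1

By Lemma 6, it remains to identify the law of each limit point $\mathcal Z$.

**Part (a).** The initial value $\mathcal Z(0,\cdot)$ is admissible and has the law of $e^{-\mathcal H^{\rm ic}}$. Lemma 5 and Proposition 7 give the other hypotheses of (F2). So $\mathcal Z$ has the law of the solution of (SHE) with this initial data. ∎

**Part (b).** The same argument shows that, for every $S>0$, the field $\mathcal Z(S+\cdot,\cdot)$ has the law of the solution started from $\mathcal Z(S,\cdot)$. We compare it with $\mathcal Z^*(S+\cdot,\cdot)$ and let $S\to0$.

**Step 1: both fields are close to $P_S$ at time $S$.** Let $t=\lceil\varepsilon^{-2}S\rceil$. The explicit formula for $m_0$ shows that $\varepsilon\sum_xm_0(x)\delta_{\varepsilon x}\to\delta_0$ weakly. By Lyapunov's central limit theorem for $R_t$, the measures $\varepsilon\sum_xm_t(x)\delta_{\varepsilon(x-\mu t)}$ converge weakly to $P_S(X)\,dX$.

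Since $m_t=J(t,\cdot)$, the equicontinuity in Lemma 6 improves this to $m_t(x)\to P_S(X)$ whenever $\varepsilon(x-\mu t)\to X$. Lemma 5 gives $\|Z(t,x)-m_t(x)\|_2^2\le Cm_t(x)$. By Fatou's lemma,
$$\|\mathcal Z(S,X)-P_S(X)\|_2^2\le CP_S(X),\qquad0<S\le1,\quad X\in\mathbb R,\tag{20}$$
with $C$ independent of $S$ and $X$.

The same bound holds for $\mathcal Z^*$. Indeed, by Itô's isometry, (F1) and $P_U^2\le CU^{-1/2}P_U$, the left side for $\mathcal Z^*$ is at most
$$CP_S(X)\int_0^S(S-U)^{-1/2}U^{-1/2}\,dU=C\pi P_S(X).$$

**Step 2: stability.** Let $\Delta$ be the difference of two solutions of (SHE) with the same noise and admissible initial data. Put $f=\|\Delta(0,\cdot)\|_2$ and $\ell=\int f$, and suppose $\ell<\infty$. We claim that
$$\|\Delta(T,X)\|_2\le C\ell\,T^{-1/2},\qquad0<T\le T_0.\tag{21}$$
By linearity and Itô's isometry, the Picard iterates $\Delta_k$, started from $\Delta_0=0$, satisfy
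$$\|\Delta_{k+1}(T,\cdot)\|_2^2\le C_1\ell\,T^{-1/2}P_T*f+C\int_0^T(T-U)^{-1/2}\,P_{T-U}*\|\Delta_k(U,\cdot)\|_2^2\,dU.$$
As in Lemma 5, for $T\le T_0$,
$$\int_0^T(T-U)^{-1/2}e^{-\Lambda(T-U)}U^{-1/2}\,dU\le C\Lambda^{-1/4}T^{-1/2}.$$
For large $\Lambda$, induction on $k$ therefore gives $\|\Delta_k(T,\cdot)\|_2^2\le2C_1\ell\,e^{\Lambda T}T^{-1/2}P_T*f$. Since $P_T*f\le C\ell\,T^{-1/2}$, letting $k\to\infty$ proves (21).

**Step 3: comparison.** Solve (SHE) from copies of $\mathcal Z(S,\cdot)$ and $\mathcal Z^*(S,\cdot)$, using one white noise independent of both. This couples $\mathcal Z(S+\cdot,\cdot)$ with $\mathcal Z^*(S+\cdot,\cdot)$. By Step 1,
$$\ell\le C\int P_S(X)^{1/2}\,dX\le CS^{1/4}.$$
Fix finitely many points of $(0,\infty)\times\mathbb R$. By (21), for all small $S$ the values of $\mathcal Z$ and $\mathcal Z^*$ at these points can be coupled within $L^2$ distance $CS^{1/4}$. Letting $S\to0$ shows that the two continuous fields have the same finite-dimensional distributions, and hence the same law. ∎
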